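# A short proof of the Akopyan–Plakhov theorem on hollows of minimal resistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akopyan and Plakhov proved that, among planar hollows satisfying the single impact condition, the one bounded by two symmetric parabolic arcs has least resistance. They also proved a weighted version for symmetric hollows. We give a short direct proof of the weighted theorem, with no approximation, rearrangement or deformation of the hollow. The proof needs neither symmetry of the hollow nor differentiability of the weight.

## 1. The theorem

A vertically falling particle that hits a graph at a point of absolute slope $s>0$ is reflected toward the downhill side. It then rises by
$$k(s)=\frac{1-s^2}{2s}$$
per unit of horizontal distance. The function $k$ is strictly decreasing.

Call $u:[-1,1]\to(-\infty,0]$ **admissible** if:

* $u(-1)=u(1)=0$;
* $u$ is $C^1$ on an open set $U\subset(-1,1)$ of full measure;
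* $u$ satisfies the *single impact condition*: for $x\in U$ and $y\in[-1,1]$,
$$u(y)-u(x)\le k(|u'(x)|)\,|y-x|\qquad\text{whenever }(y-x)\,u'(x)<0. \tag{1}$$

This is the definition in [1], with its forward and backward conditions written as one formula, except that we also allow $u$ to vanish inside the interval. As in [1], $u$ may be discontinuous.

**Theorem.** *Let $f:[-1,1]\to[0,\infty)$ be even, and non-decreasing on $[0,1]$. Then the minimum of*
$$\mathcal F(u)=\int_{-1}^1\frac{f(x)}{1+u'(x)^2}\,dx$$
*over all admissible $u$ is attained at*
$$u_0(x)=\frac{(1+|x|)^2}{4}-1 .$$

**Previous results.** The minimal resistance problem for hollows was posed by Comte and Lachand-Robert [2]. Plakhov [3] showed that the infimum of the normalized resistance over a two-dimensional domain is $1/2$. Akopyan and Plakhov [1, Theorem 1] proved the theorem above for even $u$ and differentiable $f$, and deduced the solutions of the one-dimensional and radial problems. Their proof has four stages:

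1. perturbation to a strict form of (1);
2. piecewise linear approximation;
3. convex rearrangement of the edges, with an induction showing that (1) is preserved;
4. deformation through parabolic arcs, with a sign analysis of the derivative of the resistance.

Theirs is the only earlier proof I know, although I have not been able to search the literature.

**What is new.** One projection of the graph gives an inequality, (3) below, for the distribution of the slopes of any admissible function. This replaces stages 1–3. A one-line estimate, (5), replaces the sign analysis of stage 4. The only tools are Fubini's theorem and the fundamental theorem of calculus. The statement is also slightly stronger than that of [1], since $u$ need not be even and $f$ need not be continuous.

## 2. Proof

We first check that $u_0$ is admissible. It is even, convex, negative on $(-1,1)$, zero at $\pm1$, and smooth away from $0$. For $-1<x<0$, put $s=-u_0'(x)=(1-x)/2$. By convexity, for $x<y\le1$,
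$$\frac{u_0(y)-u_0(x)}{y-x}\le\frac{u_0(1)-u_0(x)}{1-x}=\frac{1-s^2}{2s}.$$
This is (1). The case $0<x<1$ is symmetric.

Now let $u$ be any admissible function, and put $p=|u'|$ on $U$. Where $p>0$, taking for $y$ the appropriate endpoint $\pm1$ in (1) gives $k(p)\ge0$. Hence $p\le1$. Let $m(s)$ be the Lebesgue measure of $\{p>s\}$. By Fubini's theorem, for $\psi\in C^1[0,1]$ and $0\le a\le1$,
$$\int_{\{p>a\}}\big(\psi(p)-\psi(a)\big)\,dx=\int_a^1\psi'(s)\,m(s)\,ds. \tag{2}$$
Write $p_0$ and $m_0$ for the corresponding functions of $u_0$. Thus $p_0(x)=(1+|x|)/2$, and $m_0(s)=4(1-s)$ for $\frac12\le s\le1$.

### Step 1. The steep parts of the graph have disjoint shadows

We claim that
$$(1+s^2)\,m(s)+2s\int_s^1m(t)\,dt\le4(1-s^2)\qquad(0<s<1). \tag{3}$$

Fix $s$, and consider the open set $E=\{x\in U:u'(x)<-s\}$ and the function
$$h(x)=(1-s^2)\,x-2s\,u(x).$$
Up to a constant factor, $h$ projects the graph onto the horizontal axis along lines of slope $k(s)$.

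If $x\in E$ and $x<y\le1$, then (1) gives $u(y)-u(x)<k(s)(y-x)$, that is, $h(x)<h(y)$. So $h$ is strictly increasing on $E$. Using $u\le0$ and taking $y=1$, we also get
$$-(1-s^2)\le h(x)<h(1)=1-s^2\qquad(x\in E).$$
Thus $h$, which is $C^1$ on $E$, maps the component intervals of $E$ onto disjoint subintervals of an interval of length $2(1-s^2)$. Adding their lengths gives
$$\int_E(1-s^2+2sp)\,dx=\int_Eh'\,dx\le2(1-s^2).$$

The same argument for $u(-x)$ gives the same bound for the integral of $1-s^2+2sp$ over $\{u'>s\}$. Add the two bounds and write the integrand as $(1+s^2)+2s(p-s)$. Formula (2) with $\psi(t)=t$ then yields (3).

### Step 2. Comparison with $u_0$

Put $g(s)=-1/(1+s^2)$, an increasing function on $[0,1]$. We claim that
$$\int_a^1g'(s)\,m(s)\,ds\le\int_a^1g'(s)\,m_0(s)\,ds\qquad(\tfrac12\le a\le1). \tag{4}$$

On $[\frac12,1]$ the function $m_0$ satisfies (3) with equality, because
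$$4(1+s^2)(1-s)+4s(1-s)^2=4(1-s^2).$$
On this interval define
$$\delta=m_0-m,\qquad Q(s)=\frac1{1+s^2}\int_s^1\delta(t)\,dt .$$
The function $Q$ is Lipschitz, since $\delta$ is bounded. Subtracting (3) from the equality for $m_0$ shows that, almost everywhere,
$$-(1+s^2)^2\,Q'(s)=(1+s^2)\,\delta(s)+2s\int_s^1\delta(t)\,dt\ge0 .$$
So $Q'\le0$, and since $Q(1)=0$, also $Q\ge0$.

Now $\delta=-(1+s^2)Q'-2sQ$ and $g'=2s/(1+s^2)^2$. Since $s\le\frac{2s}{1+s^2}\le1$, we obtain, almost everywhere,
$$g'\delta=\frac{2s}{1+s^2}\,(-Q')-\Big(\frac{2s}{1+s^2}\Big)^2Q\ \ge\ -sQ'-Q=-(sQ)'. \tag{5}$$
Integrating gives $\int_a^1g'\delta\,ds\ge aQ(a)\ge0$, which is (4).

### Step 3. Inserting the weight

Let $0\le r\le1$, and put $a=(1+r)/2$ and $A_r=\{r<|x|<1\}=\{p_0>a\}$. The function $g(p)-g(a)$ is positive exactly on $\{p>a\}$. Hence, by (2) and (4),
$$
\begin{aligned}
\int_{A_r}\big(g(p)-g(a)\big)\,dx
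&\le\int_{\{p>a\}}\big(g(p)-g(a)\big)\,dx=\int_a^1g'm\,ds\\
&\le\int_a^1g'm_0\,ds=\int_{A_r}\big(g(p_0)-g(a)\big)\,dx .
\end{aligned}
$$
Cancelling the terms with $g(a)$ gives
$$\int_{A_r}\frac{dx}{1+p^2}\ge\int_{A_r}\frac{dx}{1+p_0^2}.$$

Since $f$ is even and non-decreasing on $[0,1]$, each set $\{f>\lambda\}$ coincides with some $A_r$ up to finitely many points. Since $f\ge0$, Fubini's theorem gives
$$\mathcal F(u)=\int_0^\infty\!\!\int_{\{f>\lambda\}}\frac{dx}{1+p^2}\,d\lambda\ \ge\ \int_0^\infty\!\!\int_{\{f>\lambda\}}\frac{dx}{1+p_0^2}\,d\lambda=\mathcal F(u_0).\qquad\blacksquare$$

## 3. Consequences

The function $u_0$ is even and negative on $(-1,1)$, so it is also a minimizer in the smaller class of [1, Theorem 1]. The two propositions of [1] follow as well.

**Planar hollows.** Take $f\equiv\frac12$. The least resistance of an admissible function, even or not, is
$$\int_0^1\frac{dx}{1+(1+x)^2/4}=\frac\pi2-2\arctan\frac12\approx0.6435 .$$
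The symmetrization lemma of [1] is not needed.

**Radial hollows.** Let $W(x)=u(|x|)$ on the unit ball $B\subset\mathbb R^d$, with $u$ even. The gradient of $W$ is radial, so each reflected ray stays in a vertical plane through the axis. That plane cuts the graph of $W$ in a copy of the graph of $u$. Hence $W$ satisfies the single impact condition exactly when $u$ does. In polar coordinates, its resistance is
$$\frac1{|B|}\int_B\frac{dx}{1+|\nabla W|^2}=\mathcal F(u)\qquad\text{with } f(x)=\frac d2\,|x|^{d-1}.$$
By the theorem, $u_0(|x|)$ is an optimal radial hollow in every dimension. The substitution $t=|x|^d$ shows that its resistance is
$$\int_0^1\frac{dt}{1+(1+t^{1/d})^2/4}.$$
For $0<t<1$ the integrand decreases strictly to $\frac12$ as $d\to\infty$. By dominated convergence, so does the minimal resistance.

## 4. Sources of the ideas

The minimizer, the weighted formulation and the reduction of the radial problem are due to Akopyan and Plakhov [1]. Their rearrangement lemma also suggested (3): for a continuous, convex, even profile, (3) expresses that reflected rays clear the opposite rim. Step 1 shows that this inequality holds directly for every admissible function, so a convex competitor never has to be constructed. Step 3 is the classical majorization and layer-cake argument associated with Hardy, Littlewood and Pólya, written out in full. No result from the references is used in the proof.

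## References

Journal details are quoted from memory.

[1] A. Akopyan and A. Plakhov, *Minimal resistance of curves under the single impact assumption*, arXiv:1410.3736; SIAM J. Math. Anal. 47 (2015).

[2] M. Comte and T. Lachand-Robert, *Functions and domains having minimal resistance under a single-impact assumption*, SIAM J. Math. Anal. 34 (2002).

[3] A. Plakhov, *The problem of minimal resistance for functions and domains*, SIAM J. Math. Anal. 46 (2014).
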